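\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}

\title{Recovering rational maps from their functional graphs modulo primes}
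\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rational map of degree at least two over a number field is determined up to conjugacy by the isomorphism types of its functional graphs modulo primes, provided that it lies outside a thin set. The same holds for polynomials.

Apart from flexible Latt\`es maps, every rational map is determined by these graphs up to a bounded number of conjugacy classes.

Both results follow from a theorem that reads off multipliers of periodic points from the graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $f\in K(z)$ be a rational map. (All rational maps that we iterate have degree at least two.) For a prime $\p$ of good reduction with residue field $k_\p$, the \emph{functional graph} $\Gamma_\p(f)$ is the directed graph with vertex set $\PP^1(k_\p)$ and with an edge from each point to its image under the reduction $\bar f$. We call $f,g\in K(z)$ \emph{graph equivalent} if, after replacing $K$ by some finite extension, the unlabelled graphs $\Gamma_\p(f)$ and $\Gamma_\p(g)$ are isomorphic for a set of primes $\p$ of upper Dirichlet density one. No compatibility between the isomorphisms for different primes is required.

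\subsection{Reconstruction}
Conjugate maps are graph equivalent. We show that the converse holds for almost all maps:

\begin{theorem}\label{intro_generic}
Let $K$ be a number field, let $d\geq2$, and let $V$ be either the variety of rational maps of degree $d$ or the variety of polynomials of degree $d$. There is a thin subset $\Omega$ of $V(K)$ such that for all $f\in V(K)\setminus\Omega$ and all rational maps $g\in K(z)$, the following are equivalent:
\begin{enumerate}
\item The maps $f$ and $g$ are conjugate by an element of $\PGL_2(K)$.
\item We have $\Gamma_\p(f)\cong\Gamma_\p(g)$ for all but finitely many primes $\p$ of $K$.
\item The maps $f$ and $g$ are graph equivalent.
\end{enumerate}
\end{theorem}

Thin sets are meant in the sense of Serre; they have density zero when points are ordered by height. (See \cite[Chapter 3]{serre}.) Note that $g$ is arbitrary. Only (c) $\Rightarrow$ (a) needs proof. It says in particular that any $g$ not conjugate to $f$ is distinguished from $f$ by a set of primes of positive lower density.

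Without any assumption on $f$, we obtain:

\begin{theorem}\label{intro_finite}
Let $f\in K(z)$ have degree $d\geq2$. The maps $g\in K(z)$ that are graph equivalent to $f$ and are not flexible Latt\`es maps lie in at most $N$ conjugacy classes over $\Kbar$, where $N$ depends only on $d$ and $[K:\Q]$.
\end{theorem}

For the most studied family, there are no exceptions at all:

\begin{corollary}\label{intro_unicritical}
Let $d\geq2$ and $a,b\in\Z$. The polynomials $z^d+a$ and $z^d+b$ are graph equivalent if and only if they are conjugate, i.e., if and only if $a^{d-1}=b^{d-1}$.
\end{corollary}

In general, the set $\Omega$ cannot be taken to be empty. (See the example at the end of Section~\ref{section_preperiodic}.)

\subsection{Multipliers}
Let $S_n(f)$ be the multiset of multipliers of the $d^n+1$ fixed points of the iterate $f^n$, counted with multiplicity. Let $S_n^*(f)$ be obtained by deleting the entries that are zero or roots of unity. By a theorem of Fatou, only finitely many cycles of $f$ give rise to such entries. (See \cite[\S13]{milnor}.) Recall that $f$ is \emph{postcritically finite} if all its critical points are preperiodic. We also consider the following condition:
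\begin{equation}\label{star}
\textnormal{Every preperiodic critical point eventually maps to a periodic critical point.}\tag{$*$}
\end{equation}
It holds, for example, if no critical point is preperiodic.

The three statements above are deduced from:

\begin{theorem}\label{intro_multipliers}
Let $f,g\in K(z)$ be graph equivalent and assume that $f$ is not postcritically finite. Then, $f$ and $g$ have the same degree $d$, and for all $n\geq1$:
\begin{enumerate}
\item For each $\mu\in S_n^*(g)$, there are $\lambda\in S_n^*(f)$ and $1\leq s,t\leq 2d^n-2$ with $\lambda^s=\mu^t$.
\item If $f$ and $g$ satisfy \eqref{star}, then $S_n^*(f)=S_n^*(g)$.
\end{enumerate}
\end{theorem}

The multipliers become visible at completely split primes. If the multiplier $\lambda$ of a fixed point has order $r$ modulo such a prime $p$, then the nearby points of period $rp$ are the roots of an Eisenstein polynomial. The way in which inertia rotates their cycles determines $\lambda$ modulo $p$. The difficulty is that a functional graph only shows the points fixed by a Galois automorphism, so a rotated cycle does not appear in it. We get around this by using ramification in the trees attached to the cycles to mark small sets of periodic points, and then following the marks.

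\subsection{Known results}
The analogous questions for other arithmetic objects are classical. The numbers of points of an elliptic curve over the residue fields determine the curve up to isogeny \cite{faltings}. The splitting types of primes do not always determine a number field \cite{perlis}.

For a fixed finite field, Konyagin, Luca, Mans, Mathieson, Sha and Shparlinski \cite{klmmss} bounded the number of functional graphs of polynomials of given degree. They suggested that for $p\neq2,17$, the $p$ polynomials $z^2+a$ over $\F_p$ have pairwise non-isomorphic graphs. Bridy and Garton \cite{bridy-garton} introduced the problem considered here, in which the maps are fixed and the prime varies. For given $d$, $m$ and $\varepsilon>0$, they constructed infinitely many sets of $m$ polynomials $z^d+a$ with $a\in\Z$ whose graphs are pairwise non-isomorphic for a set of primes of density greater than $1-\varepsilon$. Their density is better than ours. On the other hand, their polynomials have to be chosen together, by Hilbert's irreducibility theorem, so that certain splitting fields are linearly disjoint. This does not separate one map from all others, and we know of no earlier result in the direction of Theorems~\ref{intro_generic} and~\ref{intro_finite}. An isogeny problem for Galois actions on preimage trees is treated in \cite{arboreal}, where the main result assumes the $abc$ conjecture and a case of Vojta's conjecture.

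It is well understood to what extent multipliers determine a general map. For each $d$, there is an integer $m_d$ such that the following hold for the morphism $\tau_d$ given by the elementary symmetric functions of $S_1,\dots,S_{m_d}$ on the moduli space of rational maps of degree $d$:
\begin{itemize}
\item Away from the flexible Latt\`es maps, $\tau_d$ has finite fibers, necessarily of bounded size. (See McMullen \cite{mcmullen}, or \cite[Theorem 1.1]{ji-xie}.)
\item Every point of some dense open subset is the only point in its fiber. The same is true for the restriction of $\tau_d$ to the moduli space of polynomials. (See Ji and Xie \cite[Theorems 1.3 and 1.4]{ji-xie}. Huguin \cite{huguin} for polynomials and Zhang \cite{zhang} for rational maps showed that $S_1$ and $S_2$ suffice here.)
\end{itemize}
We will also use two theorems on postcritically finite maps:
\begin{itemize}
\item Apart from flexible Latt\`es maps, there are only finitely many conjugacy classes of postcritically finite maps of degree $d$ defined over number fields of bounded degree. (See \cite[Theorem 1.1]{bijl}.)
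\item If $f$ is not postcritically finite and $\alpha$ has infinitely many iterated preimages, both being defined over a number field $L$, then infinitely many primes of $L$ ramify in the field generated by these preimages. (See \cite[Theorem 5]{ramification}.)
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{section_preperiodic} translates graph equivalence into a statement about the Galois action on preperiodic points. Section~\ref{section_blocks} contains the marking argument. In Section~\ref{section_multipliers}, we combine it with a $p$-adic computation and prove the results stated above. We do not obtain a complete classification of graph equivalent maps; Section~\ref{section_open} lists what is left open.

\section{Preperiodic points}\label{section_preperiodic}

Write $G=\Gal(\Kbar|K)$. The period of a point always means its exact period.

\begin{definition}
The \emph{depth} of a preperiodic point $w$ of $f$ is the least $j\geq0$ such that $f^j(w)$ is periodic, and its \emph{root} is this periodic point $f^j(w)$. We let $P_{n,j}(f)\subseteq\PP^1(\Kbar)$ be the finite set of points of depth at most $j$ whose root has period $n$. For $\sigma\in G$, we let $P_{n,j}(f)^\sigma$ be the subset fixed by $\sigma$.
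\end{definition}

Both sets are mapped into themselves by $f$, and we view them as directed graphs. Isomorphisms of such graphs preserve depths, roots and periods. We define $P_{n,j}(\bar f)\subseteq\PP^1(\overline{k_\p})$ in the same way.

\begin{lemma}\label{lemma_reduction}
Let $f$ have degree $d$ and let $\mathfrak P$ be a prime of $\Kbar$ above a prime $\p$ of good reduction.
\begin{enumerate}
\item Fix $n$ and $j$. For all but finitely many $\p$, reduction modulo $\mathfrak P$ is an isomorphism of graphs $P_{n,j}(f)\to P_{n,j}(\bar f)$.
\item Assume that the residue characteristic exceeds $d$. If an element $\rho$ of the inertia group at $\mathfrak P$ fixes $f(w)$ but not $w$, then $w$ is congruent modulo $\mathfrak P$ to a critical point of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The solutions of $f^{n+j}(w)=f^j(w)$ are the zeros of a binary form, which reduces to the corresponding non-zero form for $\bar f$. Reduction is therefore surjective on solutions, and it is injective for all but finitely many $\p$. It is then an isomorphism of graphs, which we restrict to the components with a cycle of length $n$.

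(b) The distinct points $w$ and $\rho(w)$ lie in one fiber of $f$ and have the same reduction $\bar w$. So $\bar w$ is a critical point of $\bar f$. As the characteristic exceeds $d$, the Jacobian form of $f$ has non-zero reduction. Its zeros are the reductions of the critical points of $f$.
\end{proof}

From now on, whenever $f$ and $g$ are graph equivalent, we take $K$ large enough that the density condition holds over $K$. It then holds over every finite extension of $K$, because the primes of residue degree one over $K$ have density one.

\begin{lemma}\label{lemma_chebotarev}
If $f$ and $g$ are graph equivalent, then $P_{n,j}(f)^\sigma\cong P_{n,j}(g)^\sigma$ for all $n\geq1$, $j\geq0$ and $\sigma\in G$.
\end{lemma}
\begin{proof}
By the Chebotarev density theorem, there are infinitely many primes $\p$ with $\Gamma_\p(f)\cong\Gamma_\p(g)$ such that a Frobenius element above $\p$ acts like $\sigma$ on $P_{n,j}(f)$ and $P_{n,j}(g)$. Take one for which Lemma~\ref{lemma_reduction}(a) applies to both maps. Then, $P_{n,j}(f)^\sigma$ is isomorphic to the subgraph of $\Gamma_\p(f)$ on the vertices that reach a cycle of length $n$ in at most $j$ steps, and likewise for $g$.
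\end{proof}

\begin{corollary}\label{cor_critical}
Let $f$ and $g$ be graph equivalent.
\begin{enumerate}
\item The maps $f$ and $g$ have the same degree.
\item If $f$ has no preperiodic critical point, then neither has $g$.
\item If $f$ is a polynomial whose only preperiodic critical point is $\infty$, then $g$ is conjugate over $\Kbar$ to a polynomial with the same property.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\sigma=1$. The in-degree in $P_{n,j}(f)$ of a point of depth less than $j$ is its number of preimages. This is less than $\deg f$ for critical values and equal to $\deg f$ otherwise. As there are infinitely many periodic points, (a) follows. The isomorphisms therefore match the preperiodic critical values of $f$ and $g$, which gives (b). In (c), we see that $g$ has exactly one preperiodic critical value, and that this point is its own unique preimage. We move it to $\infty$.
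\end{proof}

\begin{example}
Let $E$ and $E'$ be elliptic curves with different $j$-invariants and with complex multiplication by the same maximal order. Take $K$ so that the curves and all isogenies $E\to E'$ are defined over $K$. Let $f$ and $g$ be the Latt\`es maps induced by doubling on $E/{\pm1}$ and $E'/{\pm1}$. They are not conjugate, as their postcritical sets determine the $j$-invariants. Let $\p$ be a large prime and write $k_\p=\F_q$. Every ideal class contains an ideal coprime to a given integer, so there is an isogeny $E\to E'$ of degree coprime to $\#E(\F_{q^2})$. All points of $\PP^1(\F_q)$ lift to $E(\F_{q^2})$, so this isogeny induces a bijection of $\PP^1(\F_q)$. Hence, $\Gamma_\p(f)\cong\Gamma_\p(g)$.
\end{example}

\section{Matching periodic points}\label{section_blocks}

\subsection{Statement}
In this section, $f$ and $g$ are graph equivalent maps of degree $d$, and $f$ is not postcritically finite. Put
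\[
B=2d-2\qquad\textnormal{and}\qquad M=32B^4.
\]
We call a positive integer \emph{rough} if it has no prime factor $\leq M$.

Fix $n>1$ such that no preperiodic critical point of $f$ or $g$ has a root of period $n$. This excludes only finitely many $n$. Let $X$ and $Y$ be the sets of points of period $n$ of $f$ and $g$, respectively. Let $Z=X\sqcup Y$ be their disjoint union, and let $h$ be the permutation of $Z$ that is $f$ on $X$ and $g$ on $Y$. It commutes with the action of $G$. A subset of $Z$ is \emph{balanced} if it has equally many points in $X$ and in $Y$. By Lemma~\ref{lemma_chebotarev}, the set $Z$ is balanced.

For $z\in Z$, let $T_z$ be the set of points of positive depth with root $z$, taken for $f$ if $z\in X$ and for $g$ if $z\in Y$. By the choice of $n$, it has exactly $(d-1)d^{j-1}$ points of depth $j$. For $\rho,\sigma\in G$, define
\[
C(\rho)=\{z\in Z:\rho\textnormal{ fixes every point of }T_z\},
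\qquad
R(\sigma)=\{z\in Z:\sigma(z)=h(z)\}.
\]
The points of $C(\rho)$ are fixed by $\rho$, and the set $R(\sigma)$ is $h$-invariant.

\begin{theorem}\label{thm_blocks}
Assume that $n$ is rough. There is a partition of $Z$ into \emph{blocks} with the following properties:
\begin{enumerate}
\item The group $G$ permutes the blocks.
\item Each block has at most $B$ points in $X$ and at most $B$ points in $Y$.
\item Let $\sigma\in G$ act on $Z$ as a permutation of rough order, and let $\rho\in G$ be such that $C(\rho)\cap R(\sigma)$ is $h$-invariant. Then, $A\cap C(\rho)\cap R(\sigma)$ is balanced for every block $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
Auxiliary extensions have long been used to strengthen an equality of permutation characters, for example in \cite{uchida} and \cite{cdlms}. There, the extensions can be chosen freely. Here, we have to work with those generated by the trees $T_z$.
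\end{remark}

\subsection{Marked sets}

\begin{definition}
The \emph{support} of $\tau\in G$ is $Z\setminus C(\tau)$. A subset $W$ of $Z$ is \emph{marked} if every neighborhood of the identity in $G$ contains an element with support $W$.
\end{definition}

The empty set is marked. Conjugation by $\sigma\in G$ shows that $\sigma(W)$ is marked whenever $W$ is.

\begin{lemma}\label{lemma_marked}
Let $W_1$ and $W_2$ be marked sets and let $\rho\in G$.
\begin{enumerate}
\item The set $W_1\cup W_2$ is marked.
\item There is a bijection $\varphi:X^\rho\to Y^\rho$ commuting with $h$ such that $\varphi(E\cap X)=E\cap Y$ for each of the three sets
\[
E=C(\rho),\qquad E=C(\rho)\setminus W_1,\qquad E=C(\rho)\setminus(W_1\cup W_2).
\]
\item Every marked set is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\geq1$, let $G_j$ be the open subgroup of $G$ fixing $P_{n,j}(f)$ and $P_{n,j}(g)$ pointwise. Let $C_j(\rho)$ be the set of $z\in Z$ such that $\rho$ fixes all points of $T_z$ of depth at most $j$. Since $Z$ is finite, $C_j(\rho)=C(\rho)$ for all large $j$. For such $j$ and any $\tau\in G_j$ with support $W$, we have
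\begin{equation}\label{eq_layers}
C_j(\rho\tau)=C(\rho)\qquad\textnormal{and}\qquad C(\rho\tau)=C(\rho)\setminus W.
\end{equation}
Indeed, $\rho\tau$ acts like $\rho$ up to depth $j$, and it acts like $\tau$ on $T_z$ for $z\in C(\rho)$.

(a) Apply \eqref{eq_layers} to elements $\rho$ and $\tau$ close to the identity with supports $W_1$ and $W_2$.

(b) Applying \eqref{eq_layers} twice, we find $j_0\leq j_1\leq j_2$ and elements $\tau_1\in G_{j_0}$ and $\tau_2\in G_{j_1}$ such that, for $\nu=\rho\tau_1\tau_2$, the three sets in question are $C_{j_0}(\nu)$, $C_{j_1}(\nu)$ and $C_{j_2}(\nu)$. Lemma~\ref{lemma_chebotarev} provides an isomorphism $P_{n,j_2}(f)^\nu\to P_{n,j_2}(g)^\nu$. Let $\varphi$ be its restriction to $X^\nu=X^\rho$. For $j\leq j_2$, a periodic vertex of either graph lies in $C_j(\nu)$ if and only if it is the root of $(d-1)d^{j-1}$ vertices of depth $j$ of that graph. This property is preserved by $\varphi$.

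(c) Take $\rho=1$ in (b).
\end{proof}

The assumption on the critical orbits of $f$ enters through the following lemma. We call a marked set \emph{small} if it has at most $2B$ elements.

\begin{lemma}\label{lemma_small}
The small marked sets cover $Z$. Moreover, $g$ is not postcritically finite.
\end{lemma}
\begin{proof}
Let $L$ be the extension of $K$ generated by $P_{n,1}(f)$ and $P_{n,1}(g)$. Let $x\in X$ and let $\alpha\in T_x$ have depth one. As $\alpha$ is not periodic, it has infinitely many iterated preimages. By \cite[Theorem 5]{ramification}, there are primes $\mathfrak Q_1,\mathfrak Q_2,\dots$ of $\Kbar$ with distinct residue characteristics, and elements $\tau_i\in\Gal(\Kbar|L)$ of the inertia group at $\mathfrak Q_i$, such that $\tau_i$ moves a point of $T_x$. A number field is ramified at only finitely many primes, so $\tau_i\to1$. Passing to a subsequence, we can assume that all $\tau_i$ have the same support $W$. Then, $W$ is marked and contains $x$.

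Let $i$ be large and let $x'\in W\cap X$. Choose $w\in T_{x'}$ of minimal depth with $\tau_i(w)\neq w$. By Lemma~\ref{lemma_reduction}(b), we have $\bar w=\bar c$ modulo $\mathfrak Q_i$ for a critical point $c$ of $f$. The orbit of $w$ passes through a point of depth one just before it reaches $x'$. By Lemma~\ref{lemma_reduction}(a) for $P_{n,1}(f)$, the reduction of this point is not periodic. Hence, $\bar x'$ is the root of $\bar c$. As reduction is injective on $X$, the point $c$ determines $x'$. There are at most $B$ critical points, so $\#(W\cap X)\leq B$. Being balanced, $W$ is small.

The union of all small marked sets is marked, hence balanced, and we have shown that it contains $X$. It is therefore all of $Z$.

For the last assertion, we can choose $n$ with $X\neq\emptyset$. The set $W$ above contains some $y\in Y$. By Lemma~\ref{lemma_reduction}(b) again, $y$ is congruent modulo $\mathfrak Q_i$ to a point in a critical orbit of $g$ for all large $i$. Since $y$ lies in no critical orbit, the union of these orbits is infinite.
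\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm_blocks}]
We put two points in the same block if they lie in the same small marked sets. Property (a) holds because $G$ permutes these sets. Property (b) follows from Lemmas~\ref{lemma_marked}(c) and~\ref{lemma_small}.

For (c), let $A$ be a block and choose a small marked set $W_1\supseteq A$. For each point of $W_1\setminus A$, choose a small marked set that separates it from $A$. This gives sets $W_1,\dots,W_s$ with $s\leq2B$. Let $u_i=1-\mathbf 1_{W_i}$. The indicator function $\mathbf 1_A$ is a product of factors $u_i$ or $1-u_i$, the first factor being $1-u_1$. We expand this product into monomials
\[
\prod_{i\in J}u_i=1-\mathbf 1_{\bigcup_{i\in J}W_i}.
\]
Because of the first factor, the coefficients sum to zero. By Lemma~\ref{lemma_marked}(a), the function $\mathbf 1_A$ is thus an integer combination of indicator functions of marked sets with at most $4B^2$ elements. It suffices to show that $W\cap C(\rho)\cap R(\sigma)$ is balanced for every such marked set $W$.

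The permutations $h$ and $\pi=\sigma^{-1}h$ of $Z$ have rough order, so each of their orbits has length one or length greater than $M$. The permutation $h$ has no fixed points, and the fixed points of $\pi$ form the set $R(\sigma)$. For each $z\in W$, fewer than $\#W$ exponents $1\leq a\leq M$ therefore satisfy $h^a(z)\in W$. For each $z\in W\setminus R(\sigma)$, fewer than $\#W$ of them satisfy $\pi^a(z)\in W$. Since $2(\#W)^2\leq M$, there is an exponent $a$ such that for all $z\in W$,
\begin{equation}\label{eq_exponent}
h^a(z)\notin W,\qquad\textnormal{and}\qquad h^a(z)\in\sigma^a(W)\iff z\in R(\sigma).
\end{equation}

Apply Lemma~\ref{lemma_marked}(b) to the marked sets $W$ and $\sigma^a(W)$. The resulting bijection commutes with $h$ and respects the sets $C(\rho)\cap W$ and $(C(\rho)\cap\sigma^a(W))\setminus W$. Hence, the set
\[
\{z\in C(\rho)\cap W: h^a(z)\in(C(\rho)\cap\sigma^a(W))\setminus W\}
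\]
is balanced. By \eqref{eq_exponent} and the $h$-invariance of $C(\rho)\cap R(\sigma)$, it equals $W\cap C(\rho)\cap R(\sigma)$.
\end{proof}

\section{Multipliers of fixed points}\label{section_multipliers}

\subsection{Statement}

\begin{theorem}\label{thm_fixed}
Let $f$ and $g$ be graph equivalent maps of degree $d$, and assume that $f$ is not postcritically finite.
\begin{enumerate}
\item For each $\mu\in S_1^*(g)$, there are $\lambda\in S_1^*(f)$ and $1\leq s,t\leq2d-2$ with $\lambda^s=\mu^t$.
\item If $f$ and $g$ satisfy \eqref{star}, then $S_1^*(f)=S_1^*(g)$.
\end{enumerate}
\end{theorem}

\subsection{Application to conjugacy classes}
We postpone the proof and first deduce the results from the introduction.

\begin{proof}[Proof of Theorem~\ref{intro_multipliers}]
The degrees agree by Corollary~\ref{cor_critical}. An isomorphism $\Gamma_\p(f)\to\Gamma_\p(g)$ is also an isomorphism $\Gamma_\p(f^n)\to\Gamma_\p(g^n)$. The critical points of $f^n$ are the points that $f$ maps to a critical point of $f$ in fewer than $n$ steps. Hence, $f^n$ is not postcritically finite, and \eqref{star} passes to iterates. We can thus apply Theorem~\ref{thm_fixed} to $f^n$ and $g^n$.
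\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_generic}]
Let $\Omega$ consist of the maps $f\in V(K)$ with one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item The class of $f$ lies outside the dense open set provided by the theorem of Ji and Xie.
\item Two entries of $S_1(f)$ coincide.
\item For some $n\leq m_d$, an entry of $S_n(f)$ is a root of unity.
\item The map $f$ is postcritically finite.
\item The critical points of $f$ (other than $\infty$ in the polynomial case) form more than one Galois orbit over $K$.
\end{enumerate}
Each of (i)--(iv) confines $f$ to a proper closed subset of $V$. For (ii), note that the condition fails for $z+\prod_{i=1}^d(z-x_i)$ with general $x_i$. For (iii), the entries of $S_n(f)$ have degree at most $d^n+1$ over $K$, so only finitely many roots of unity can occur, and none occurs for $z^d$. For (iv), use \cite[Theorem 1.1]{bijl}. The variety of pairs consisting of a map in $V$ and a critical point as in (v) is irreducible, so (v) defines a thin set by Hilbert's irreducibility theorem. Thus, $\Omega$ is thin.

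Let $f\notin\Omega$ and let $g$ be graph equivalent to $f$. By (iv) and (v), the map $f$ has no preperiodic critical point, except for $\infty$ in the polynomial case. By Corollary~\ref{cor_critical}, both maps satisfy \eqref{star}, and in the polynomial case $g$ is conjugate to a polynomial. Theorem~\ref{intro_multipliers} gives $S_n^*(f)=S_n^*(g)$. For $n\leq m_d$, this multiset has $d^n+1$ entries in the rational case. It has $d^n$ entries in the polynomial case, where the remaining multiplier is $0$ for both maps. So $S_n(f)=S_n(g)$ for all $n\leq m_d$, and $f$ and $g$ are conjugate over $\Kbar$ by (i).

By (ii), a M\"obius transformation commuting with $f$ fixes $d+1\geq3$ points and is trivial. The transformation conjugating $f$ to $g$ is therefore unique, and hence defined over the field $K$ from the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_finite}]
All maps $g$ in question have degree $d$. If $f$ is postcritically finite, then so is $g$, by Lemma~\ref{lemma_small} with the roles of the maps exchanged. The claim then follows from \cite[Theorem 1.1]{bijl}.

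Otherwise, let $n\leq m_d$. By Theorem~\ref{intro_multipliers}(a), every entry of $S_n(g)$ is zero, or a root of unity of degree at most $(d^n+1)[K:\Q]$, or a solution $\mu$ of one of the equations $\mu^t=\lambda^s$ with $\lambda\in S_n(f)$ and $1\leq s,t\leq2d^n-2$. This leaves a bounded number of possibilities for $\tau_d(g)$, and McMullen's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro_unicritical}]
If $a^{d-1}=b^{d-1}$, the polynomials are conjugate by $z\mapsto\pm z$. Conversely, assume that they are graph equivalent. By Corollary~\ref{cor_critical}, the point $0$ is preperiodic for both or for neither.

In the second case, Theorem~\ref{thm_fixed}(b) applies. The finite fixed points $x$ of $z^d+a$ are non-zero algebraic integers, so their multipliers $dx^{d-1}$ are neither zero nor roots of unity. The product of these multipliers is $d^da^{d-1}$. Hence, $a^{d-1}=b^{d-1}$.

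The orbit of $0$ under $z^d+a$ is unbounded unless $a=0$, or $a=-1$ and $d$ is even, or $a=-2$ and $d=2$. In these three cases, the critical value $a$ is fixed, has period two, or has depth one, respectively. As the graphs $P_{n,j}$ show the preperiodic critical values, the first case forces $a=b$.
\end{proof}

\subsection{Local lemma}
Let $p$ be an odd prime, let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$, and let $\m=\{z:v(z)>0\}$. Let $I\subseteq\Gal(\overline\Q_p|\Q_p)$ be the inertia group. For $e\geq1$ and $\sigma\in I$, put
\[
\theta_e(\sigma)=\sigma(\varpi)/\varpi\bmod\m,\qquad\textnormal{where }v(\varpi)=1/e.
\]
This does not depend on $\varpi$, since $I$ acts trivially on the residue field. In particular, $\theta_{te}(\sigma)^t=\theta_e(\sigma)$.

The next lemma is a case of the standard analysis of periodic points in a residue disk. (Compare \cite{lubin,morton-silverman,keating}.) We include the short proof.

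\begin{lemma}\label{lemma_local}
Let $r$ divide $p-1$ and let $f(z)=\lambda z+\cdots\in z\Z_p[[z]]$. Assume that $f^{rp}(z)\not\equiv z\bmod p$, and that no point of period $r$ in $\m$ has a root of unity as its multiplier. Let $O$ be the set of points of period $rp$ in $\m$.
\begin{enumerate}
\item The set $O$ is non-empty if and only if $\bar\lambda$ is an element of order $r$ of $\F_p^\times$.
\item In this case, $O$ is a single orbit of $I$. If $z\in O$ and $\sigma\in I$ satisfy $\sigma(z)=f(z)$, then $\bar\lambda=\theta_e(\sigma)$ with $e=\#O$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $F(z)=\Lambda z+\cdots\in z\Z_p[[z]]$, we have $F(u)-F(u')=(u-u')H(u,u')$ with $H\in\Z_p[[u,u']]$ and $H(0,0)=\Lambda$. Summing the differences $F^{i+1}(z)-F^i(z)$ for $0\leq i<s$, we get
\begin{equation}\label{eq_quotient}
F^s(z)-z=(F(z)-z)\,Q(z)\quad\textnormal{with}\quad Q\in\Z_p[[z]],\quad Q(0)=1+\Lambda+\cdots+\Lambda^{s-1}.
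\end{equation}
Note also that $f^m(z)/z\equiv\lambda^m\bmod\m$ for all $0\neq z\in\m$.

Let $z\in O$. Then, $\bar\lambda^{rp}=1$, so the order $r_1$ of $\bar\lambda$ divides $r$. Apply \eqref{eq_quotient} to $F=f^{r_1p}$ and $s=r/r_1$. Here, $Q(0)\equiv s\not\equiv0\bmod p$, so $Q$ has no zero in $\m$. Thus, $F(z)=z$ and $r_1=r$.

Conversely, let $\bar\lambda$ have order $r$ and apply \eqref{eq_quotient} to $F=f^r$ and $s=p$. As $\Lambda\equiv1\bmod p$ and $p$ is odd, $v(Q(0))=1$. By assumption, $Q\not\equiv0\bmod p$. By Weierstrass preparation, the zeros of $Q$ in $\m$ are the roots of an Eisenstein polynomial of some degree $e\geq1$. They form one orbit of $I$ and have valuation $1/e$. Every point of $O$ is such a zero. Each zero has period $r$ or $rp$. One of period $r$ would be a multiple root of $F^p(z)-z$, so its multiplier would be a $p$-th root of unity. Hence, the zeros are exactly the points of $O$. Finally, if $\sigma(z)=f(z)$, then $\theta_e(\sigma)=f(z)/z\bmod\m=\bar\lambda$.
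\end{proof}

\subsection{Choice of primes}
We now assume that $K$ contains all fixed points and critical points of $f$ and $g$. The way of avoiding critical orbits in the following proof goes back to \cite{bgkt,bghkst}.

\begin{lemma}\label{lemma_primes}
Let $\lambda\in K^\times$ not be a root of unity. There are infinitely many primes $\p$ of $K$, with residue characteristic $p$, such that:
\begin{enumerate}
\item The completion $K_\p$ is $\Q_p$.
\item The multiplicative order of $\lambda$ modulo $\p$ is rough.
\item If $c$ is a critical point of $f$ that is not preperiodic, then the orbit of $\bar c$ under $\bar f$ contains no fixed point. The same holds for $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a finite set of primes outside which $M!$, $\lambda$ and $\lambda-1$ are units and Lemma~\ref{lemma_reduction}(a) applies to $P_{1,1}(f)$ and $P_{1,1}(g)$. The $S$-unit equation has only finitely many solutions, so there is a prime number $\ell>M$ such that $\lambda^\ell-1$ is divisible by a prime $\q\notin S$. The order of $\lambda$ modulo $\q$ is $\ell$. Let $\gamma\in G$ be a Frobenius element above $\q$. Let $N$ be the largest divisor of $\Nm(\q)-1$ with no prime factor greater than $M$, and let $j=\Nm(\q)+1$. Then:
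\begin{itemize}
\item The element $\gamma$ raises every $(N\cdot M!)$-th root of unity to the power $\Nm(\q)$.
\item It fixes an $N$-th root of $\lambda$. Indeed, $\lambda$ is an $N$-th power modulo $\q$, and Hensel's lemma applies.
\item It fixes no point of depth $j$ in $P_{1,j}(f)$ or $P_{1,j}(g)$. Indeed, points of depth one stay non-periodic modulo $\q$, so such a point would reduce to a vertex of depth $j$ in a graph with only $j$ vertices.
\end{itemize}
These properties depend only on the restriction of $\gamma$ to a finite Galois extension of $K$. By the Chebotarev density theorem, they are shared by Frobenius elements above infinitely many primes $\p$ satisfying (a). We show that all but finitely many of these satisfy (b) and (c).

We have $p\equiv\Nm(\q)\bmod N\cdot M!$, so $(p-1)/N$ is a rough integer. As $\lambda$ is an $N$-th power modulo $\p$, its order divides this integer. By Lemma~\ref{lemma_reduction}(a), every vertex of $\Gamma_\p(f)$ whose root is a fixed point has depth less than $j$. If $\bar c$ is such a vertex, then $f^j(c)\equiv f^{j+1}(c)\bmod\p$. When $c$ is not preperiodic, this happens for only finitely many $\p$. The argument for $g$ is the same.
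\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm_fixed}]
Let $\lambda_0$ be an entry of $S_1^*(f)$ or $S_1^*(g)$. Let $\p$ be a prime provided by Lemma~\ref{lemma_primes} for $\lambda_0$, let $r$ be the order of $\lambda_0$ modulo $\p$, and put $n=rp$. Any given value of $r$ occurs for only finitely many $\p$. After discarding finitely many primes, we can therefore assume:
\begin{itemize}
\item We have $p>M$, so $n$ is rough, and both maps have good reduction at $\p$.
\item Reduction is injective on the fixed points of $f$, on the fixed points of $g$, and on the set of values occurring in $S_1(f)$ or $S_1(g)$.
\item No point of period $r$ of $f$ or $g$ has a root of unity as its multiplier.
\item No preperiodic critical point of $f$ or $g$ has a root of period $n$.
\end{itemize}
We use the notation of Section~\ref{section_blocks} for this $n$. Fix an embedding of $\Kbar$ into $\overline\Q_p$ above $\p$, so that $I\subseteq G$.

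Let $Z_1$ be the set of $z\in Z$ whose reduction is a fixed point of $\bar f$ or $\bar g$, respectively. Each $z\in Z_1$ is congruent to a unique fixed point of $f$ or $g$. Denote the multiplier of that fixed point by $\lambda(z)$, and let $e(z)$ be the size of the orbit of $z$ under $I$.

An element of $\PGL_2(\Z_p)$ moves any given fixed point to $0$, and Lemma~\ref{lemma_local} then applies to its residue disk. In particular, the points of $X$ or $Y$ in the disk of a fixed point with multiplier $\lambda_0$ form exactly one orbit of $I$. Such fixed points are simple. The multiplicities of $\lambda_0$ in $S_1(f)$ and $S_1(g)$ are therefore
\begin{equation}\label{eq_multiplicities}
\sum_{\substack{z\in Z_1\cap X\\\lambda(z)=\lambda_0}}\frac1{e(z)}
\qquad\textnormal{and}\qquad
\sum_{\substack{z\in Z_1\cap Y\\\lambda(z)=\lambda_0}}\frac1{e(z)}.
\end{equation}
For $\sigma\in I$, we have $R(\sigma)\subseteq Z_1$ because $\sigma(z)\equiv z$, and the lemma gives
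\begin{equation}\label{eq_character}
\overline{\lambda(z)}=\theta_{e(z)}(\sigma)\qquad\textnormal{for all }z\in R(\sigma).
\end{equation}

The permutation group induced by $I$ on $Z$ has a normal Sylow $p$-subgroup with cyclic quotient. As $p>M$, its elements of rough order form a subgroup. Let $I'\subseteq I$ be the preimage of this subgroup. A \emph{cell} is a non-empty set of the form $A\cap R(\sigma)$, where $A$ is a block and $\sigma\in I'$.

\begin{claim}\label{claim_cells}
The cells form a partition of $Z_1$.
\end{claim}
\begin{proof}
Let $z\in Z_1$. The points $z$ and $h(z)$ lie in the same residue disk, so $\sigma_0(z)=h(z)$ for some $\sigma_0\in I$ by Lemma~\ref{lemma_local}. Choose $k\equiv1\bmod n$ divisible by a large power of $M!$. Then, $\sigma_0^k\in I'$ and $\sigma_0^k(z)=h^k(z)=h(z)$, so $z$ lies in a cell.

Now, let $z\in A\cap R(\sigma)\cap R(\sigma')$ with $\sigma,\sigma'\in I'$. The element $\sigma^{-1}\sigma'$ fixes $z$ and hence stabilizes $A$. It acts on $A$ with rough order, so it acts trivially, as $\#A\leq M$. Thus, $A\cap R(\sigma)=A\cap R(\sigma')$.
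\end{proof}

For a block $A$, let $I_A$ be its stabilizer in $I$ and let $e_A=[I:I_A]$. For $z\in A$, let $t(z)$ be the size of the orbit of $z$ under $I_A$. The stabilizer of $z$ in $I$ is contained in $I_A$, so
\begin{equation}\label{eq_orbits}
e(z)=t(z)\,e_A\qquad\textnormal{with}\qquad1\leq t(z)\leq B.
\end{equation}

(a) Let $\lambda_0=\mu\in S_1^*(g)$ and choose $y\in Z_1\cap Y$ with $\lambda(y)=\mu$. The cell $A\cap R(\sigma)$ containing $y$ is balanced by Theorem~\ref{thm_blocks} with $\rho=1$, so it contains some $x\in X$. By \eqref{eq_character} and \eqref{eq_orbits},
\[
\overline{\lambda(x)}^{\,t(x)}=\theta_{e_A}(\sigma)=\bar\mu^{\,t(y)}.
\]
There are only finitely many possible triples $(\lambda(x),t(x),t(y))$, so some triple $(\lambda,s,t)$ occurs for infinitely many $\p$. Then, $\lambda^s=\mu^t$. In particular, $\lambda$ is neither zero nor a root of unity.

(b) Assume \eqref{star} for $f$ and $g$. We first determine the sets $C(\rho)$ for inertia elements.

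\begin{claim}\label{claim_trees}
If $\rho\in I$ fixes $z\in Z_1$, then $z\in C(\rho)$.
\end{claim}
\begin{proof}
Say $z\in X$, and suppose that $\rho$ moves a point of $T_z$. Apply Lemma~\ref{lemma_reduction}(b) to such a point of minimal depth. We find a critical point $c$ of $f$ such that the orbit of $\bar c$ contains the fixed point $\bar z$. By Lemma~\ref{lemma_primes}(c), the point $c$ is preperiodic. By \eqref{star}, its orbit visits a critical point infinitely often. Hence, $\bar z$ is a critical point of $\bar f$. This contradicts $\overline{\lambda(z)}\neq0$.
\end{proof}

Consider a cell $A\cap R(\sigma)$. Since $p>\#A$, wild inertia elements in $I_A$ act trivially on $A$. The permutation group induced by $I_A$ on $A$ is thus cyclic, generated by some $\rho\in I_A$. For $k\geq1$, the element $\rho^k$ fixes $z\in A$ if and only if $t(z)$ divides $k$. By Claim~\ref{claim_trees}, the set $C(\rho^k)\cap R(\sigma)$ consists of the points of $R(\sigma)$ fixed by $\rho^k$, so it is $h$-invariant. Theorem~\ref{thm_blocks} now shows that
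\[
\{z\in A\cap R(\sigma):t(z)\mid k\}
\]
is balanced for every $k$. By induction on $k$, so is the set $\{z\in A\cap R(\sigma):t(z)=k\}$.

On the latter set, $e(z)$ is constant by \eqref{eq_orbits}. By \eqref{eq_character}, so is the reduction of $\lambda(z)$, and hence $\lambda(z)$ itself. With Claim~\ref{claim_cells}, we have partitioned $Z_1$ into balanced sets on which $e$ and $\lambda$ are constant. The two sums in \eqref{eq_multiplicities} are therefore equal. As $\lambda_0$ was arbitrary, $S_1^*(f)=S_1^*(g)$.
\end{proof}

\section{Open questions}\label{section_open}

\subsection{The exceptional set}
The Latt\`es maps in Section~\ref{section_preperiodic} are postcritically finite. We do not know whether two graph equivalent maps that are not postcritically finite must be conjugate over $\Kbar$. Multipliers alone cannot decide this, because $u\circ v$ and $v\circ u$ always have the same multipliers. We also do not know whether Theorem~\ref{intro_multipliers}(b) holds without \eqref{star}, or for postcritically finite maps. For the latter, the inertia elements used in Lemma~\ref{lemma_small} do not exist.

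\subsection{Density}
In the situation of Theorem~\ref{intro_generic}, do the primes that distinguish $f$ from a non-conjugate map $g$ have density one? Our proof only gives positive lower density, since it needs Lemma~\ref{lemma_chebotarev} for all elements of an open subgroup of $G$.

\end{document}
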